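# Validity of the weakly nonlinear solution of the Boussinesq–Ostrovsky equation for bounded initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the periodic Cauchy problem for the regularized Boussinesq–Ostrovsky equation with initial data that are only bounded. We prove that the solution exists beyond the time scale $\epsilon^{-1}$ of the Ostrovsky equation, and that on this time scale it converges to two counter-propagating Ostrovsky waves. For bounded data in $H^s$, the error in $H^r$ is $\mathcal O(\epsilon^{(s-r)/5})$ whenever $0\le r\le s\le r+5$, and it tends to zero for $s=r$. Earlier justifications for this equation required at least ten derivatives. We show that the rate is optimal, that the amplitude can grow by the factor $\epsilon^{-5/12}$ and no more, and that boundedness cannot be replaced by a bound in $L^p$, $p<\infty$.

## 1. Introduction

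Rigorous long-wave approximations for water waves and Boussinesq models go back to Craig [7], Schneider & Wayne [23], Wayne & Wright [27] and Bona, Colin & Lannes [2]. These works rely on energy estimates and need many derivatives of the data.

We are concerned with the regularized Boussinesq–Ostrovsky equation in the long-wave scaling,
$$U_{tt}-U_{xx}=\epsilon\Big(\tfrac12(U^2)_{xx}+U_{ttxx}-\gamma U\Big),\qquad \gamma\ge0. \tag{1}$$
Khusnutdinova, Moore & Pelinovsky [16] justified the approximation of its periodic solutions by two Ostrovsky waves for $t=\mathcal O(\epsilon^{-1})$. Their error is measured in $H^1$, but the waves must lie in $H^s$ with $s\ge10$. Khusnutdinova & Tranter [17] continued the formal expansion for nonzero mean values. For $\gamma=0$, smooth solutions on the line were also treated in [9].

Rough data have recently been reached for other models. These are the good Boussinesq equation (Hong & Yang [15], Hong & Jang [13], and Harrop-Griffiths [12] at the optimal regularity), the BBM equation [14], and the Fermi–Pasta–Ulam lattice [18, 19]. The rate $\epsilon^{s/5}$ in $L^2$ appears, for various ranges of $s$, in [13, 14, 15, 19].

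In all those models the energy controls the amplitude at fixed $\epsilon$, whereas for (1) it does not. The dispersion relation of (1) is bounded, and very short waves behave like uncoupled anharmonic oscillators, which can blow up with arbitrarily little energy. The natural class for the local theory is therefore $L^\infty$ (see [6, 10]). However, the linear flow is not uniformly bounded in $L^\infty$ on long time intervals.

The purpose of this work is to justify the long-wave approximation in this natural class. There are two main results.

First, Theorem 1 continues solutions with bounded data to times $\epsilon^{-1-\alpha}$ for some $\alpha>0$, with an amplitude bound that is sharp on the Ostrovsky time scale. The main new tool is a family of Strichartz norms, each localized to the distance that a wave of the given frequency travels.

Second, Theorem 2 bounds the approximation error by an explicit weighted norm of the data, uniformly as $\gamma\to0$ and for any mean value of $U$. It covers discontinuous data. It gives convergence in $H^1$ for $H^1$ data, and the error $\mathcal O(\epsilon)$ in $H^1$ for $H^6$ data. It concerns the leading-order waves, so it does not replace the $\mathcal O(\epsilon^2)$ bound obtained in [16] with correction terms for smooth data.

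Several ingredients are borrowed: Bourgain's use of modulations [4] in the spaces of [11], the use of the equation for highly modulated factors [21], short-time Strichartz estimates [5], normal forms [1, 24], and a gauge transformation in the spirit of [25]. Reduction to smooth solutions by a uniform stability estimate is also the strategy of [12].

Section 2 separates the mean value and rewrites (1) as a first-order equation. Section 3 collects the dispersive estimates. Section 4 continues bounded solutions, and Section 5 justifies the approximation. Section 6 illustrates the sharpness of the results, and Section 7 concludes.

## 2. The mean value and the first-order formulation

After a rescaling, the period is $2\pi$. We impose
$$U|_{t=0}=F=\sum F_ne^{inx},\qquad U_t|_{t=0}=V=\sum V_ne^{inx},$$
with $V_0=0$ as in [16]. The data are real, may depend on $\epsilon$, and satisfy
$$\|F\|_{L^\infty}+\sqrt\epsilon\,\|V\|_{L^\infty}+\|\partial_x^{-1}V\|_{L^2}\le R,\qquad R\geq 1. \tag{2}$$
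Throughout, $\epsilon$ is small. Constants in $\lesssim$ depend only on the Sobolev index and on an upper bound for $\gamma$. We use the standard inequalities, valid for $r\geq 0$,
$$\|fg\|_{H^r}\lesssim\|f\|_{L^\infty}\|g\|_{H^r}+\|g\|_{L^\infty}\|f\|_{H^r},\qquad \|fg\|_{H^r}\lesssim\|f\|_{L^\infty}\|g\|_{H^r}. \tag{3}$$
The second one applies when all frequencies of $f$ are $\lesssim$ all frequencies of $g$.

**Proposition 1.** *For fixed $\epsilon$ and $F,V\in L^\infty$, equation (1) has a unique local solution in $C^2_tL^\infty$. It continues, and keeps any initial Sobolev regularity, while $\|U\|_{L^\infty}$ stays bounded. Uniformly bounded solutions depend Lipschitz continuously on the data in $L^2$.*

*Proof.* The operator $L_\epsilon=(1-\epsilon\partial_x^2)^{-1}$ is a convolution with a probability measure, and (1) reads
$$\epsilon U_{tt}=(L_\epsilon-1)\big(U+\tfrac\epsilon2U^2\big)-\epsilon^2\gamma L_\epsilon U.$$
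This is an ordinary differential equation in $L^\infty$ and in $H^s\cap L^\infty$. The claims follow from Picard's theorem, (3) and Gronwall's inequality. $\square$

It therefore suffices to prove our estimates for smooth data. Indeed, the Fejér means of the data satisfy the same hypotheses, the corresponding solutions converge in $L^2$, and the estimates pass to the limit.

The mean value of $U$ is $m(t)=F_0\cos(\sqrt{\epsilon\gamma}\,t)$. It changes the wave speed, which we absorb by a Liouville change of time:
$$c=\sqrt{1+\epsilon m},\qquad \theta(t)=\int_0^tc\,dt',\qquad T=\epsilon\theta(t). \tag{4}$$
Set $\ell=\epsilon^{-1/2}$, $D=-i\partial_x$, $\lambda(k)=|k|(1+k^2)^{-1/2}$ and
$$\Lambda=\lambda(D/\ell),\qquad \Omega=\ell\Lambda,\qquad \Phi=\ell^3\Lambda,\qquad \Gamma=\Omega|D|^{-2},\qquad S(T)=e^{iT\Phi}.$$
For $|F_0|\le\ell$ we have
$$|c-1|\lesssim\epsilon|F_0|,\qquad |c_T|\lesssim|F_0|/\ell,\qquad |c_{TT}|\lesssim|F_0|.$$

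The zero-mean part $\tilde U=U-m$ solves $\tilde U_{tt}+\Omega^2(c^2\tilde U+\frac\epsilon2\tilde U^2)+\epsilon\gamma L_\epsilon\tilde U=0$. Define
$$Z=c^{-2}\big(\tilde U-i(c\Omega)^{-1}\tilde U_t\big),\qquad u=\operatorname{Re}Z,$$
and write $\dot f:=f_T-i\Phi f$ for any function $f$. Direct differentiation gives
$$\dot Z=\tfrac i2\Omega u^2+\mathcal LZ,\qquad \mathcal LZ=i\gamma c^{-2}\Gamma u-\frac{c_T}{2c}(5Z-\bar Z). \tag{5}$$

Apart from the term with $c_T$, the vector field in (5) is $\frac i2\Phi$ times the gradient of
$$E=\|Z\|_{L^2}^2+\epsilon\gamma c^{-2}\||D|^{-1}u\|_{L^2}^2+\frac\epsilon3\int u^3dx.$$
While $\epsilon\|Z\|_{L^\infty}\le1$, we thus have $E\sim\|Z\|_{L^2}^2$ and $|E_T|\lesssim|c_T|E$. Consequently
$$\|Z(T)\|_{L^2}\lesssim\|Z(0)\|_{L^2}\lesssim R\qquad\text{for }RT\lesssim\ell. \tag{6}$$

Dyadic numbers are those of the form $N=2^j\ell$, $j\in\mathbb Z$. Fix a smooth even cutoff $0\le\chi\le1$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Put
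$$P_{\le N}=\chi(D/N),\qquad P_{>N}=1-P_{\le N},\qquad P_N=P_{\le N}-P_{\le N/2}.$$

Let $\|\cdot\|_{\mathcal M}$ denote the total mass of the convolution kernel of a multiplier. By Cauchy–Schwarz and periodization,
$$\|p(D/N)\|_{\mathcal M}\lesssim|p(\infty)|+\|p-p(\infty)\|_{H^1(\mathbb R)}.$$
Hence $\Lambda$, $\Lambda^{-1}P_{>\ell}$ and the projections are uniformly bounded in $\mathcal M$, and $\|e^{is\Lambda}\|_{\mathcal M}\lesssim1+|s|$. The operator $\Gamma$ is also bounded in $\mathcal M$, since its symbol is at most $1/|n|$. In particular, (2) gives $\|P_{>\ell}Z(0)\|_{L^\infty}\lesssim R$.

## 3. Dispersive estimates

### 3.1. The dispersion relation

Let $\nu(n)=\min(|n|,\ell)$ and $\kappa_N=N(1+N/\ell)^{-5}$.

**Lemma 1.** *For nonzero integers with $n_1+n_2+n_3=0$ and for all signs,*
$$|\Phi(n_1)\pm\Phi(n_2)\pm\Phi(n_3)|\gtrsim\nu(n_1)\nu(n_2)\nu(n_3). \tag{7}$$
*On every time interval of unit length,*
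$$\|S(T)P_Nf\|_{L^4_TL^\infty_x}\lesssim(N+\kappa_N^{-1})^{1/4}\|f\|_{L^2}. \tag{8}$$
*The constant in (8) is $\lesssim N^{1/4}$ for $N\lesssim\ell^{5/3}$.*

*Proof.* Write the numbers $|n_j|/\ell$ as $k_1\le k_2<k_1+k_2$. Since $\lambda$ is increasing and concave on $\mathbb R_+$, the smallest combination in (7) is $\ell^3$ times
$$\lambda(k_1)+\lambda(k_2)-\lambda(k_1+k_2)=\int_0^{k_1}\!\!\int_0^{k_2}|\lambda''(p+q)|\,dq\,dp\gtrsim\min(k_1,1)\min(k_2,1)^2.$$
Here we used $|\lambda''(k)|=3k(1+k^2)^{-5/2}$. This proves (7).

For $|n|\sim N$ we have $|\Phi''|\sim\kappa_N$. Van der Corput's second derivative test [26, Theorem 5.9] and summation by parts bound the kernels of $S(T)P_N$ and $S(T)P_N^2$ by a constant times
$$N(|T|\kappa_N)^{1/2}+(|T|\kappa_N)^{-1/2}. \tag{9}$$
The second term dominates for $|T|\le(N\kappa_N)^{-1}$. On intervals of this length, the $TT^*$ argument and the Hardy–Littlewood–Sobolev inequality give the constant $\kappa_N^{-1/4}$. Summing fourth powers over $\lesssim1+N\kappa_N$ intervals gives (8). $\square$

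### 3.2. Interactions that involve a long wave

For a function $v$ with values in a Hilbert space, let
$$\|v\|_{\mathcal V^2}=\sup\|v\|+\sup_{T_0<T_1<\cdots}\Big(\sum_j\|v(T_j)-v(T_{j-1})\|^2\Big)^{1/2}.$$
We use three facts; see [11, Section 2].

- **(V1)** $\|v(\cdot+s)-v\|_{L^2(\mathbb R)}\le|s|^{1/2}\|v\|_{\mathcal V^2}$.
- **(V2)** For continuous $v$, estimate (8) holds for $S(T)P_Nv(T)$ with $\|v\|_{\mathcal V^2}$ on the right. This follows from the embedding $V^2\subset U^4$.
- **(V3)** The $\mathcal V^2$ norm of a primitive of $g$ vanishing at the initial time is $\lesssim\sup|\int\langle g,y\rangle dT|$. The supremum is over step functions $y$ with $\|y\|_{\mathcal V^2}\le1$.

Define blocks by $\Delta_N=P_N$ for $N\le\ell$ and $\Delta_{2\ell}=P_{>\ell}$, so that $\Omega\sim\nu\sim N$ on block $N$. On an interval $J=[T_a,T_a+\tau]$ with $\tau\le1$, define for zero-mean functions
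$$\|f\|_{Y^r}^2=\sum_N\|S(-T)\Delta_Nf\|^2_{\mathcal V^2(J;H^r)},\qquad \|f\|_*=\|f\|_{Y^0}+\sup_{N\le\ell}N^{-3/2}\|P_N\dot f\|_{L^\infty L^2}.$$
We call $S(-T)f$ the profile of $f$. We have
$$\|f\|_{L^\infty H^r}\lesssim\|f\|_{Y^r}\lesssim\|f(T_a)\|_{H^r}+\|\dot f\|_{L^1H^r}.$$
The second part of $\|\cdot\|_*$ will be controlled by Bernstein's inequality,
$$\|P_N\Omega(fg)\|_{L^2}\lesssim N^{3/2}\|f\|_{L^2}\|g\|_{L^2}. \tag{10}$$

The following operator omits the interactions in which all three waves lie in the top block:
$$\mathcal I(f,g)=\int_{T_a}^TS(T-T')\,\Omega\big[\operatorname{Re}f\operatorname{Re}g-P_{>\ell}(P_{>\ell}\operatorname{Re}f\cdot P_{>\ell}\operatorname{Re}g)\big]dT'.$$

**Lemma 2.** *For $r\ge0$,*
$$\|\mathcal I(f,g)\|_{Y^r}\lesssim\tau^{1/4}\big(\|f\|_*\|g\|_{Y^r}+\|g\|_*\|f\|_{Y^r}\big).$$

*Proof.* We suppress complex conjugates, since (7) covers all signs. By (V3), we must sum the integrals $\iint f_{N_1}g_{N_2}\,\Omega y_{N_3}\,dx\,dT$ over blocks. Here $y_N$ vanishes outside $J$, and the $\mathcal V^2(H^{-r})$ norms of the profiles of the $y_N$ are square summable with sum $\lesssim1$. The smallest index is at most $\ell$, and the two largest are comparable.

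By symmetry let $N_1\le N_2$, and drop the indices. Let $[f],[g],[y]$ be the $\mathcal V^2$ norms of the profiles in $L^2,H^r,H^{-r}$, respectively. Extend the profiles of $f$ and $g$ by constants outside $J$.

Take a Schwartz function $\psi$ with $\int\psi=1$ and Fourier support in $[-1,1]$. Let $M$ be a small multiple of $N_1N_2N_3$. Let $Q$ convolve profiles in time with $M\psi(M\cdot)$, and let $Q^c=1-Q$. By (7), $\iint Qf\,Qg\,\Omega Qy=0$. The integral therefore equals
$$\iint f\,g\,\Omega Q^cy+\iint f\,Q^cg\,\Omega Qy+\iint Q^cf\,Qg\,\Omega Qy. \tag{11}$$

By (V1), $Q^c$ gains a factor $M^{-1/2}$ in $L^2_T$. Moreover, $Qy$ and $Q^cy$ are averages over $s$ of functions supported in $J\cup(J+s)$. We apply Hölder's inequality in time for each $s$, which produces the powers of $\tau$ below and lets us use (V2) on unit intervals.

*Case $N_1\le N_3$.* Then $N_1\le\ell$ and $N_2\sim N_3$. We use the second inequality in (3).

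In the first two terms of (11), put $f$ in $L^4L^\infty$. For the other two factors take $L^\infty H^r\times L^{4/3}H^{-r}$ and $L^2H^r\times L^4H^{-r}$, respectively. Both terms are
$$\lesssim\tau^{1/4}N_3N_1^{1/4}M^{-1/2}[f][g][y]\sim\tau^{1/4}N_1^{-1/4}[f][g][y].$$

In the third term use
$$\|Q^cf\|_{L^\infty L^\infty}\lesssim N_1^{1/2}M^{-1}\|\dot f\|_{L^\infty(J)L^2}\lesssim N_1^2M^{-1}\|f\|_*.$$
This gives the bound $\tau(N_1/N_2)\|f\|_*[g][y]$. We sum first over $N_1$ and then over $N_2\sim N_3$ by Cauchy–Schwarz.

*Case $N_3<N_1$.* Then $N_3\le\ell$ and $N_1\sim N_2$. Put $f$ and $g$ in $L^2_x$, and apply Bernstein's inequality to $y$. Put the factor carrying $Q^c$ in $L^2_T$. Each term of (11) is
$$\lesssim\tau^{1/2}N_3^{3/2}M^{-1/2}[f][g][y]\sim\tau^{1/2}(N_3/N_2)[f][g][y],$$
which is summable. $\square$

### 3.3. Interactions of short waves

For a solution of (5), put $a=P_{\le\ell}u$, $z=P_{>\ell}Z$, $b=\operatorname{Re}z$, and
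$$q_1=\tfrac i2\Omega P_{>\ell}(b^2),\qquad q_2=\tfrac i2\Omega P_{>\ell}(a\bar z),\qquad \mathcal J=\int_{T_a}^TS(T-T')q_1\,dT'.$$
On $J$, equation (5) becomes
$$Z=S(T-T_a)Z(T_a)+\tfrac i2\mathcal I(Z,Z)+\mathcal J+\int_{T_a}^TS(T-T')\mathcal LZ\,dT'. \tag{12}$$

**Lemma 3.** *There are real-bilinear maps $\beta_1,\beta_2$ such that $B_j=\beta_j(Z,Z)$ and $\mathcal C_j=\beta_j(\dot Z,Z)+\beta_j(Z,\dot Z)$ satisfy $\dot B_j=q_j+\mathcal C_j$. Each $\beta_j(f,g)$ is a superposition, of total mass $\lesssim\ell^{-2}$, of products of translates of $f$ or $\bar f$ with translates of $g$ or $\bar g$. For $\beta_1$ this also holds with $P_{>\ell}f$ and $P_{>\ell}g$ in place of $f$ and $g$. Moreover,*
$$\|\mathcal J\|_{Y^r}\lesssim\Big(\int_J\|B_1\|_{H^r}\|q_1+\mathcal C_1\|_{H^r}dT\Big)^{1/2}+\int_J\|\mathcal C_1\|_{H^r}dT. \tag{13}$$

*Proof.* Each $q_j$ is a finite sum of complex-bilinear terms $q(Z^{\iota_1},Z^{\iota_2})$, where $Z^+=Z$ and $Z^-=\bar Z$. Such a term has the phase $\ell^3\varphi$, where $\varphi=\iota_1\lambda_1+\iota_2\lambda_2-\lambda_3$ and $\lambda_j=\lambda(n_j/\ell)$.

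In $q_1$ all $\lambda_j$ lie in $[2^{-1/2},1)$. In $q_2$ this holds for $\lambda_2$ and $\lambda_3$, and $\iota_2=-$. In both cases $\sqrt2-1\le|\varphi|\le3$.

Choose a Schwartz function $\psi$ with $\int\psi(s)e^{is\varphi}ds=1/(i\varphi)$ on this range. Define $\beta_j(f,g)$ as the sum of the terms
$$\ell^{-3}\int\psi(s)\,e^{-is\Lambda}q\big(e^{i\iota_1s\Lambda}f^{\iota_1},e^{i\iota_2s\Lambda}g^{\iota_2}\big)ds.$$
This divides the symbol of $q$ by $i\ell^3\varphi$, which gives the identity for $\dot B_j$. The mass bound follows from $\|e^{is\Lambda}\|_{\mathcal M}\lesssim1+|s|$ and $\|\Omega\|_{\mathcal M}\lesssim\ell$.

With $v=S(-T)B_1$, we have
$$S(-T)\mathcal J=v(T)-v(T_a)-\int_{T_a}^TS(-T')\mathcal C_1dT'.$$
In a Hilbert space, $|x-y|^2\le2\big||x|x-|y|y\big|$. Hence $\sum\|v(T_j)-v(T_{j-1})\|^2\le4\int\|v\|\|v_T\|dT$. Since $\mathcal J$ meets only two blocks, (13) follows. $\square$

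## 4. Continuation of bounded solutions

### 4.1. Localized norms

We work on $[0,T_1]$, where $T_1\le2T_0$ and $T_0\ge1$. For $0<d\le1$, taking the supremum over arcs $I$ of length $d$, set
$$\|f\|_{p,q,d}=\sup_Id^{-1/q}\|f\|_{L^p_TL^q_x([0,T_1]\times I)},\qquad \|f\|_{p,q,0}=\sup_x\|f(\cdot,x)\|_{L^p_T}.$$
These norms are translation invariant. For $d\le d'$ and $p\ge2$, Minkowski's inequality and a covering argument give
$$\|f\|_{4,\infty,d}\le\|f\|_{4,\infty,d'},\qquad \|f\|_{p,2,d'}\lesssim\|f\|_{p,2,d}. \tag{14}$$
Comparable values of $d$ give comparable norms.

A wave of frequency $N\gg\ell$ travels a distance of order $\ell^5/N^3$ in unit time $T$. This distance is one period at a dyadic $N_0\sim\ell^{5/3}$, and one wavelength at a dyadic $N_*\sim\ell^{5/2}$. We therefore use a second family of blocks:
$$\Pi_{N_0}=P_{\le N_0},\qquad \Pi_N=P_N\quad(N_0<N\le N_*),\qquad \Pi_{2N_*}=P_{>N_*}.$$
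Put $d_N=(N_0/N)^3$ for $N\le N_*$, $d_{2N_*}=0$, and $\sigma_N=(N_*/N)^{1/2}$. Define
$$\|f\|_{X_N}=\|f\|_{\infty,2,d_N}+\sigma_N^{-1}\|f\|_{4,\infty,d_N},$$
$$X=\max_N\|\Pi_NZ\|_{X_N}+\ell^{-1/4}\|P_{\le\ell}Z\|_{L^4L^\infty}.$$
Finally, let $\Pi_N^+=P_{>N/8}$ for $N>N_0$, and $\Pi^+_{N_0}=1$.

**Lemma 4.** *We have*
$$\|Z\|_{L^\infty L^\infty}\lesssim\ell^{5/6}X,\qquad \|Z\|_{L^4L^\infty}\lesssim T_0^{1/4}\ell^{1/2}X. \tag{15}$$
*Let $f_1,f_2,f_3$ be translates of $Z$ or $\bar Z$, and let $(p_1,p_2,p_3)=(\infty,4,2)$. Then for $k=1,2,3$ and every block $N$,*
$$\|\Pi_N^+(f_1\cdots f_k)\|_{p_k,2,d_N}\lesssim\ell^{5(k-1)/12}X^k\log\ell. \tag{16}$$

*Proof.* For $N\le N_*$ we have $Nd_N\sim(N_*/N)^2\gtrsim1$. Write $\Pi_NZ$ as its own convolution with a kernel bounded by $CN(1+N|y|)^{-2}$, and apply Cauchy–Schwarz on arcs of length $d_N$. This gives
$$\|\Pi_NZ\|_{L^\infty L^\infty}\lesssim(N_*/N)X, \tag{17}$$
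which holds for the last block by definition.

Covering the circle by arcs gives $\|\Pi_NZ\|_{L^4L^\infty}\lesssim d_N^{-1/4}\sigma_NX\sim N^{1/4}X$ for $N\le N_*$. Since $N_*/N_0\sim\ell^{5/6}$ and $\sum_N\min(N^{1/4},N_*/N)\lesssim\ell^{1/2}$, we obtain (15).

For (16), expand each factor in blocks. A product contributes only if its largest block satisfies $N'\gtrsim N$. Estimate that factor in $\|\cdot\|_{\infty,2,d_{N'}}$ and the others in $\|\cdot\|_{4,\infty,d_{N'}}$. Then pass from $d_{N'}$ to $d_N$ by (14). If $N=2N_*$ and $N'\le N_*$, use (17) for the largest factor and take $d=0$ throughout.

The lower blocks sum to $\sum\sigma_N\lesssim\ell^{5/12}$ each, and $N'$ takes $\mathcal O(\log\ell)$ values. $\square$

**Lemma 5.** *There is an absolute constant $k_0$ such that, for every block $N>N_0$ and every smooth $f$,*
$$\|\Pi_Nf\|_{X_N}\lesssim T_0^{k_0}\big(\|\Pi_Nf(0)\|_{L^\infty}+\|\Pi_N\dot f\|_{2,2,d_N}\big).$$

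*Proof.* Let $N\le N_*$ and $\tilde P=P_{N/2}+P_N+P_{2N}$. On the support of $\tilde P$ we have $|\Phi^{(j)}|\lesssim d_NN^{1-j}$ for $j\ge1$. Two integrations by parts and periodization show that the kernel of $S(T)\tilde P$ is $\mathcal O(N^{-1}|y|^{-2})$ at distances $|y|\ge CT_0d_N$, for $|T|\le2T_0$.

Fix an arc $I$ of length $d_N$. Split a function $w(x)$ into its part within distance $CT_0d_N$ of $I$ and the rest. For the first part use unitarity and (8), noting that $N\lesssim\kappa_N^{-1}$ and $\kappa_N^{-1/4}d_N^{1/2}\sim\sigma_N$. For the second part use the kernel bound and $Nd_N\gtrsim1$. We obtain
$$d_N^{-1/2}\|S\tilde Pw\|_{L^\infty L^2(I)}+\sigma_N^{-1}\|S\tilde Pw\|_{L^4L^\infty(I)}\lesssim T_0^3\sum_{j\in\mathbb Z}\frac{d_N^{-1/2}\|w\|_{L^2(I+jd_N)}}{1+j^2}.$$
Insert this in Duhamel's formula, integrate in time, and only then take the supremum over $I$. This proves the claim for $N\le N_*$.

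For the last block, assume that $f$ has frequencies $|n|\ge N_*$. Since $\ell^5N_*^{-2}\sim1$, the multiplier bound of Section 2 gives
$$\|\ell^3(1-\Lambda)P_{>N_*/2}\|_{\mathcal M}\lesssim1,\qquad \|S(T)P_{>N_*/2}\|_{\mathcal M}\lesssim1+|T|.$$
The function $f_1=\int_0^Te^{i\ell^3(T-T')}\dot f\,dT'$ is pointwise $\lesssim T_0^{1/2}\|\dot f\|_{2,2,0}$. It satisfies $\dot f-\dot f_1=-i\ell^3(1-\Lambda)f_1$. Duhamel's formula in $L^\infty$ for $f-f_1$ finishes the proof. $\square$

### 4.2. The continuation theorem

**Theorem 1.** *There are constants $\alpha,k,C,\epsilon_0>0$ with the following property. Let $\epsilon<\epsilon_0$, $R,T_0\ge1$ and $RT_0\le\epsilon^{-\alpha}$. If $V_0=0$ and (2) holds, then the solution of (1) exists on $[0,T_0/\epsilon]$, satisfies (6), and*
$$\sup_{t\in[0,T_0/\epsilon]}\|U(t)\|_{L^\infty}\le C(RT_0)^k\epsilon^{-5/12}. \tag{18}$$

**Remark 1.** In [16] the solution is continued by means of an $\mathcal O(1)$ bound on its amplitude. No such bound holds for bounded data, since Section 6.2 shows that the exponent in (18) is attained.

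*Proof of Theorem 1.* Assume that $X\le X_1:=C_1(RT_0)^k$ on $[0,T_1]$. We shall show that $X\le X_1/2$ for suitable $C_1$ and $k$.

The letter $A$ denotes quantities bounded by fixed powers of $CX_1RT_0$. Once $C_1$ and $k$ are chosen, we take $\alpha$ and $\epsilon_0$ so small that each such quantity is at most $\epsilon^{-1/200}$. By (15), $\epsilon\|Z\|_{L^\infty}\le1$, so (6) applies.

**Step 1: normal form and gauge.** Call a term *low* if its frequencies are $\mathcal O(\ell)$. Let $B=B_1+B_2$, $\mathcal C=\mathcal C_1+\mathcal C_2$ and $Z_B=Z-B$. Since $u^2=a^2+az+a\bar z+b^2$, Lemma 3 gives
$$\dot Z_B=\tfrac i2\Omega(aZ)+\mathcal LZ-\mathcal C+\text{low}.$$
Lemmas 3 and 4 give $\|B\|_{L^\infty L^\infty}\le A\ell^{-1/3}$ and, for every block,
$$\|\Pi_N^+B\|_{4,2,d_N}\le A\ell^{-19/12}\log\ell,\qquad \|\Pi_N^+\mathcal C\|_{2,2,d_N}\le A\ell^{-1/6}\log\ell. \tag{19}$$
The same bounds hold for $B_1$ and $\mathcal C_1$.

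The term $\Omega(aZ)$ is large, but at high frequencies it mainly rotates the phase of $Z$. To remove it, set
$$\phi=\tfrac\ell2\Phi^{-1}P_{\le\ell}\operatorname{Im}Z,\qquad g=1-i\phi-\tfrac12\phi^2,\qquad \zeta=gZ_B.$$
On the support of $P_{\le\ell}$, the symbol of $\ell\Phi^{-1}$ is $\mathcal O(\ell^{-1}|n|^{-1})$. Hence $|\phi|\le A\ell^{-1}$ and $|g_x|\le A\ell^{-1/2}$. Together with (15), this gives
$$\|\zeta-Z\|_{L^\infty L^\infty}\le A\ell^{-1/6}. \tag{20}$$

Let $\langle\cdot\rangle$ denote the spatial mean. The imaginary part of (5) yields
$$\phi_T-\tfrac\ell2a=\tfrac1{4\ell}P_{\le\ell}\big(u^2-\langle u^2\rangle\big)+\tfrac\ell2\Phi^{-1}P_{\le\ell}\operatorname{Im}\mathcal LZ.$$
By Bernstein's inequality and (16) with $N=N_0$, its $L^2L^\infty$ norm is at most $A\ell^{-1/12}\log\ell$. The same bound then holds for
$$w:=g_T+\tfrac i2\ell ag=-i\big(\phi_T-\tfrac\ell2a\big)g-\tfrac i2\phi_T\phi^2.$$
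With $\mathcal K=1-\Lambda$, we compute
$$\dot\zeta=wZ_B+i\ell^3[\mathcal K,g]Z_B+\tfrac i2\ell gaB-\tfrac i2\ell g\,\mathcal K(aZ)+g\mathcal LZ-g\mathcal C+\text{low}. \tag{21}$$

**Step 2: frequencies above $N_0$.** Apply $\Pi_N$ to (21), with $N>N_0$. The low terms vanish. The coefficients $a,g,w$ are low, so we may put $\Pi_N^+$ in front of $Z_B$, $B$, $Z$ and $\mathcal C$.

We may also replace $\mathcal K$ and $\Gamma$ by their products with $P_{>N_0/16}$. Summing over dyadic pieces, we see that the kernel $k_1$ of $\mathcal KP_{>N_0/16}$ satisfies
$$\int|k_1|\,dy\lesssim\ell^2N_0^{-2}\sim\ell^{-4/3},\qquad \int|y||k_1|\,dy\lesssim\ell^2N_0^{-3}\sim\ell^{-3}.$$
Similarly, $\|\Gamma P_{>N_0/16}\|_{\mathcal M}\lesssim\ell N_0^{-2}$.

Now use $\|a\|_{L^4L^\infty}\le A\ell^{1/4}$, (16) with $k=1$, and (19). Up to a factor $A\log^2\ell$, the six terms in (21) are bounded in $\|\cdot\|_{2,2,d_N}$ by, respectively,
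$$\ell^{-1/12},\qquad \ell^{3-3-1/2},\qquad \ell^{1+1/4-19/12},\qquad \ell^{1-4/3+1/4},\qquad \ell^{-1},\qquad \ell^{-1/6}.$$
Each is at most $\ell^{-1/12}$. Lemma 5, applied to $\zeta-S(T)Z(0)$, and (20) give
$$\|\Pi_N(Z-S(T)Z(0))\|_{X_N}\le A\ell^{-1/13},\qquad N>N_0. \tag{22}$$
Lemma 5 also gives $\|\Pi_NS(T)Z(0)\|_{X_N}\lesssim T_0^{k_0}R$.

**Step 3: frequencies below $N_0$.** By (16), $\|q_1\|_{L^4L^2}\le A\ell^{17/12}\log\ell$. From (13) and (19) with $N=N_0$, we obtain on every subinterval $J$
$$\|\mathcal J\|_{Y^0}\le A\ell^{-1/13}\le\epsilon^{1/30}. \tag{23}$$

Let $\rho=1+\|Z(0)\|_{L^2}\lesssim R$ and $y=\|Z\|_{Y^0(J)}$. By (6) and (10), $\|Z\|_*\lesssim y+\rho^2$. Thus (12) and Lemma 2 give
$$y\lesssim\rho+\tau^{1/4}(y+\rho^2)y.$$
The norm $y$ is continuous in $\tau$, and is $\lesssim\rho$ at $\tau=0$. Therefore
$$\|Z\|_{Y^0(J)}\lesssim\rho,\qquad \|Z\|_*\lesssim\rho^2, \tag{24}$$
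whenever $\tau$ is at most a small multiple of $\rho^{-8}$.

We apply (V2), sum over frequencies, and sum over $\mathcal O(T_0R^8)$ such intervals. Since $\sigma_{N_0}\sim N_0^{1/4}$, the result is
$$\|\Pi_{N_0}Z\|_{X_{N_0}}+\ell^{-1/4}\|P_{\le\ell}Z\|_{L^4L^\infty}\lesssim T_0^{1/4}R^3.$$

**Step 4: conclusion.** Steps 2 and 3 give $X\lesssim(RT_0)^{k_0+3}$, with a constant independent of $C_1$. Take $k=k_0+3$ and $C_1$ large. Then $X\le X_1/2$.

The quantity $X$ is continuous in $T_1$, and is $\lesssim R$ at $T_1=0$. By Proposition 1 and (15), the solution therefore reaches $T=2T_0$, which covers $t\le T_0/\epsilon$. Finally, (15) gives (18). $\square$

## 5. Long-wave approximation

### 5.1. Derivation

The leading-order waves solve the Ostrovsky equations [22]
$$\pm2f^\pm_T=f^\pm_{\xi\xi\xi}+f^\pm f^\pm_\xi-\gamma\partial_\xi^{-1}f^\pm,\qquad f^\pm|_{T=0}=\tfrac12\big(F-F_0\pm\partial_x^{-1}V\big). \tag{25}$$
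The next statement is a standard variant of Bourgain's theorem for the KdV equation [4]; see also [8].

**Proposition 2.** *For zero-mean data in $H^s$, $s\ge0$, each equation in (25) has a global solution, defined as the limit of smooth solutions. On $[0,2T_0]$,*
$$\|f\|_{L^\infty H^s}\le C\|f(0)\|_{H^s},\qquad \|f-\tilde f\|_{L^\infty H^s}\le C'\|f(0)-\tilde f(0)\|_{H^s}.$$
*Apart from $s$ and $T_0$, the constant $C$ depends only on $\|f(0)\|_{L^2}$, and $C'$ only on the $H^s$ norms of the data.*

*Proof.* Lemmas 1 and 2 hold with the same proofs for the phase $\mp n^3/2$ and the multiplier $\partial_\xi$, with $\ell=\infty$ and no top block. The operator $\gamma\partial_\xi^{-1}$ is bounded, and the $L^2$ norm is conserved.

As in (24), smooth solutions satisfy $\|f\|_*\le C$ on intervals whose length depends only on this norm. By (10), also $\|f-\tilde f\|_*\le C\|f-\tilde f\|_{Y^0}$. Lemma 2 gives both estimates on short intervals, and we iterate. The first estimate continues the classical smooth local solutions, and the second allows passage to the limit. $\square$

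We measure the data by
$$\mathcal E_r^2=\sum_{n\ne0}|n|^{2r}e_n^2,\qquad \mathcal D_r^2=\sum_{n\ne0}|n|^{2r}\min(1,\epsilon|n|^5)^2e_n^2,$$
where $e_n^2=|F_n|^2+(n^{-2}+\epsilon)|V_n|^2$. Note that $\epsilon\mathcal E_r\le\mathcal D_r\le\mathcal E_r$.

For a pair $f=(f^+,f^-)$ with Fourier coefficients $f_n^\pm(T)$, put
$$Z^0[f]=2\sum_{n>0}f_n^+e^{in(x+\theta)}+2\sum_{n<0}f_n^-e^{in(x-\theta)}.$$
Its real part is $f^+(x+\theta,T)+f^-(x-\theta,T)$.

**Lemma 6.** *There is a smooth zero-mean function $Z_a$ on $[0,2T_0]$, with frequencies $|n|\le\ell/32$, whose residual*
$$G=\dot Z_a-\tfrac i2\Omega(\operatorname{Re}Z_a)^2-\mathcal LZ_a$$
*satisfies*
$$\|G\|_{L^\infty H^r}+\|Z_a-Z^0[f]\|_{L^\infty H^r}+\|Z_a(0)-Z(0)\|_{H^r}\le C\mathcal D_r.$$
*The constant depends only on $r$, $T_0$ and an upper bound for $|F_0|+\mathcal E_r$.*

*Proof.* Let $\tilde f^\pm$ solve (25) with the data truncated to $|n|\le\epsilon^{-1/5}$. Proposition 2 gives
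$$\epsilon\|\tilde f\|_{L^\infty H^{r+5}}+\|f-\tilde f\|_{L^\infty H^r}\le C\mathcal D_r. \tag{26}$$
Set $Z^0=Z^0[P_{\le\ell/128}\tilde f]$ and $u^0=\operatorname{Re}Z^0$, and treat $\theta$ and $T$ as independent variables.

**Leading order.** Let $\mathcal P$ retain the modes $e^{i(nx+j\theta)}$ with $j=|n|$, and put
$$\mathcal N=\tfrac i2|D|(u^0)^2+i\gamma|D|^{-1}u^0.$$
Products of counter-propagating zero-mean waves contain no retained modes. Therefore (25) says that
$$\partial_\theta Z^0=i|D|Z^0,\qquad \partial_TZ^0=-\tfrac i2|D|^3Z^0+\mathcal P\mathcal N+\varrho.$$
The truncation error $\varrho$ is quadratic in $\tilde f$. Its symbol is $\mathcal O(\max|n_j|)$ and vanishes unless $\max|n_j|\gtrsim\ell$, so it is $\mathcal O(\epsilon\max|n_j|^3)$.

**First order.** Define $Z^1$ by dividing Fourier modes by $i(j-|n|)$ in
$$(\partial_\theta-i|D|)Z^1=(1-\mathcal P)\mathcal N+\frac{c_T}{2c}\overline{Z^0}.$$
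Every $j-|n|$ that occurs is a nonzero integer. Put $Z_a=c^{-5/2}Z^0+\epsilon Z^1$ at $\theta=T/\epsilon$, and $u_a=\operatorname{Re}Z_a$.

**Residual.** Substitution gives
$$\begin{aligned}G={}&-ic^{-5/2}\big(\Phi-\epsilon^{-1}|D|+\tfrac12|D|^3\big)Z^0+i(|D|-\Omega)Z^1+\epsilon\partial_TZ^1+c^{-5/2}\varrho\\&+(c^{-5/2}-1)\mathcal P\mathcal N+\big(\mathcal N-\tfrac i2\Omega u_a^2-i\gamma c^{-2}\Gamma u_a\big)+\frac{c_T}{2c}\big(5\epsilon Z^1+\overline{Z^0}-\overline{Z_a}\big).\end{aligned}$$
Taylor's formula gives
$$\big|\Phi(n)-\epsilon^{-1}|n|+\tfrac12|n|^3\big|\lesssim\epsilon|n|^5,\qquad \big||n|-\Omega(n)\big|\lesssim\epsilon|n|^3,\qquad \big||n|^{-1}-\Gamma(n)\big|\lesssim\epsilon|n|.$$

Eliminate $\tilde f_T$ by (25), and use the bounds on $c$. Then $G$ is a finite sum of $d$-linear expressions in $\tilde f^\pm$ with symbols bounded by $C\epsilon\max|n_j|^p$, where
$$(d,p)\in\{(1,5),(2,4),(3,2),(4,3)\}.$$
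For $d\ge2$ we have $(5-p)/(d-1)>\frac12$. Move that many derivatives from each lower frequency to the largest one, and apply Young's inequality to the Fourier coefficients. Each expression is then bounded in $H^r$ by $C\epsilon\|\tilde f\|_{H^{r+5}}\|\tilde f\|_{L^2}^{d-1}$.

The same argument applies to $Z_a-Z^0[\tilde f]$, so (26) proves the first two bounds. For the third, note that $Z^0[f](0)=F-F_0-i|D|^{-1}V$, that $|c-1|\le C\epsilon$, and that
$$0\le\Omega(n)^{-1}-|n|^{-1}\le\min(1,\epsilon n^2)(n^{-2}+\epsilon)^{1/2}.\qquad\square$$

### 5.2. Justification

With $\theta=\theta(t)$ from (4), define
$$U_{\rm app}(x,t)=F_0\cos(\sqrt{\epsilon\gamma}\,t)+f^+(x+\theta,\epsilon\theta)+f^-(x-\theta,\epsilon\theta).$$

**Theorem 2.** *Let $V_0=0$, let $T_0\ge1$, and let $\gamma\geq 0$ range over a bounded set.*

**(a)** *For $r\ge0$ and $R\ge1$ there are $C,\epsilon_0>0$ such that, if $\epsilon<\epsilon_0$, (2) holds and $\mathcal E_r\le R$, then*
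$$\sup_{t\in[0,T_0/\epsilon]}\|U-U_{\rm app}\|_{H^r}\le C\mathcal D_r. \tag{27}$$
*In particular, the error is at most $C\epsilon^{(s-r)/5}\mathcal E_s$ for $r\le s\le r+5$.*

**(b)** *For $R_0\ge1$ there are $C,\epsilon_0>0$ such that, if $\epsilon<\epsilon_0$, (2) holds with $R=\epsilon^{-\alpha}/T_0$ and $|F_0|+\mathcal E_0\le R_0$, then*
$$\sup_{t\in[0,T_0/\epsilon]}\|U-U_{\rm app}\|_{L^2}\le C\big(\mathcal D_0+\epsilon^{1/30}\big). \tag{28}$$

We first record some consequences.

**Remark 2.** For fixed $F,V\in H^r\cap L^\infty$, dominated convergence gives $\mathcal D_r\to0$. The approximation is therefore valid in $L^2$ for all bounded data, and in $H^1$ for all data in $H^1\times H^1$. For data of bounded variation, the error in $L^2$ is $\mathcal O(\epsilon^{1/10})$. Applying part (b) to truncated Fourier series shows that every pair of $L^2$ solutions of the Ostrovsky equations is a limit of solutions of (1).

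**Remark 3.** For $\gamma>0$ and $F_0\ne0$, the best bound in [16, Theorem 2] is $\mathcal O(\epsilon)$ in $H^1$. It uses first-order corrections, the linearized Ostrovsky equations, and a sufficiently large $s\ge10$. Estimate (27) gives the same order with $s=6$ and no correction terms. The terms of order $\sqrt\epsilon$ in [16, 17] are absorbed by the phase $\theta$.

*Proof of Theorem 2.* Theorem 1 provides the solution. Let $W=Z-Z_a$. Then
$$\dot W=\tfrac i2\Omega\big[\operatorname{Re}(2Z_a+W)\operatorname{Re}W\big]+\mathcal LW-G.$$
Because $P_{>\ell}Z_a=0$, the interaction within the top block is exactly $q_1$. On an interval $J$ of length $\tau$, Lemma 2 therefore gives
$$\begin{aligned}\|W\|_{Y^r}\lesssim{}&\|W(T_a)\|_{H^r}+\|G\|_{L^\infty H^r}+\|\mathcal J\|_{Y^r}\\&+\tau^{1/4}\Big((1+\|Z_a\|_*+\|W\|_*)\|W\|_{Y^r}+\|W\|_*\|Z_a\|_{Y^r}\Big).\end{aligned} \tag{29}$$

By Lemma 6 and Proposition 2, $Z_a$ and $G$ are bounded in $L^\infty H^r$. The argument for (24), applied to the forced equation for $Z_a$, gives $\|Z_a\|_*\le C$ for small $\tau$. Lemma 2 then gives $\|Z_a\|_{Y^r}\le C$.

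By (24), $\|W\|_*\le C$. The equation for $W$ and (10) also give
$$\|W\|_*\le C\big(\|W\|_{Y^0}+\|G\|_{L^\infty L^2}\big).$$
Thus, for a small $\tau$ independent of $\epsilon$, (29) becomes
$$\|W\|_{Y^r}\le C\big(\|W(T_a)\|_{H^r}+\mathcal D_r+\|\mathcal J\|_{Y^r}\big). \tag{30}$$
So far the constants depend only on $r$, $T_0$ and $|F_0|+\mathcal E_r$. In case (b), we insert (23) and iterate over $\mathcal O(T_0/\tau)$ intervals. This gives $\|W\|_{L^\infty L^2}\le C(\mathcal D_0+\epsilon^{1/30})$.

In case (a), put $\mu(T)=1+\|Z(T)\|_{L^\infty}$ and
$$\eta=\|P_{>\ell/16}Z\|_{L^\infty(J)H^r}\le\|W\|_{L^\infty(J)H^r}.$$
The square of $P_{\le\ell/16}u$ is annihilated by $P_{>\ell}$. Hence (3) gives $\|P_{>\ell}\dot Z\|_{H^r}\lesssim\ell\mu\eta$, while $\|\dot Z\|_{L^\infty}\lesssim\ell\mu^2$. By Lemma 3 and (3),
$$\|B_1\|_{H^r}\lesssim\ell^{-2}\mu\eta,\qquad \|q_1\|_{H^r}\lesssim\ell\mu\eta,\qquad \|\mathcal C_1\|_{H^r}\lesssim\ell^{-1}\mu^2\eta.$$

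Now $R$ and $T_0$ are fixed, so the proof of Theorem 1 gives $X\le C$. By (15), $\mu\le\ell^2$ and
$$\ell^{-1}\int_J\mu^2dT\le\tau^{1/2}\ell^{-1}\|\mu\|_{L^4}^2\le C\tau^{1/2}.$$
Estimate (13) yields $\|\mathcal J\|_{Y^r}\le C\tau^{1/4}\|W\|_{Y^r}$. After decreasing $\tau$, we absorb this term in (30) and iterate. This gives $\|W\|_{L^\infty H^r}\le C\mathcal D_r$.

In both cases,
$$U-U_{\rm app}=c^2\operatorname{Re}\big(Z-Z^0[f]\big)+(c^2-1)\operatorname{Re}Z^0[f].$$
The last term is at most $C\epsilon\mathcal E_r\le C\mathcal D_r$ in $H^r$. Lemma 6 now proves (27) and (28). The rate in (a) follows from $\min(1,x)\le x^{(s-r)/5}$. $\square$

## 6. Analytical illustrations

In all three examples $F_0=0$, so that $c=1$ and $T=\epsilon t$.

### 6.1. The convergence rate is optimal

Let $K$ be the integer nearest to $\epsilon^{-1/5}$. Take $F=\eta\cos Kx$ with $0<\eta\le1$, and $V=0$. All frequencies of the solution are multiples of $K$, and $\|Z\|_{L^2}\lesssim\eta$ by (6).

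Consider the Duhamel formula for the modes $\pm K$ of $Z$ on $T\in[0,1]$. The term $\mathcal LZ$ contributes $\mathcal O(\eta/K)$. In the quadratic term, integrate by parts in $T$ using (7). The boundary terms are $\mathcal O(\eta^2K^{-2})$, and the remaining integrand is bounded by a constant times
$$\sum_{n_1+n_2=\pm K}\frac{|(u^2)_{n_1}|+|(\mathcal LZ)_{\pm n_1}|}{\nu(n_2)}\,|Z_{\pm n_2}|\lesssim\eta^2\big(K^{-1}+\ell^{-1}\|Z\|_{L^\infty}\big).$$
Here we used $\nu(n)^{-1}\le|n|^{-1}+\ell^{-1}$. By (15), this is $o(\eta)$. The same computation applies to (25), without the term containing $\ell^{-1}$.

The $K$-th Fourier coefficient of $U-U_{\rm app}$ is therefore
$$\tfrac\eta2\Big[\cos\big(T\Phi(K)\big)-\cos\big(T(K/\epsilon-K^3/2)\big)\Big]+o(\eta).$$
The two frequencies are large, and their difference tends to $3/8$. Hence
$$\sup_{t\le1/\epsilon}\|U-U_{\rm app}\|_{H^r}\gtrsim\eta K^r\sim\mathcal D_r.$$
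For $\eta=K^{-s}$ we have $\mathcal E_s\sim1$, and the error is $\gtrsim\epsilon^{(s-r)/5}$.

### 6.2. The amplitude bound is optimal

We use dispersive focusing, as in Bona & Saut [3]. Let $N=2N_0$, let $\delta_0$ be the Dirac mass, and put
$$Z(0)=N^{-1/2}S(-1)P_N\delta_0,\qquad F=\operatorname{Re}Z(0),\qquad V=-\Omega\operatorname{Im}Z(0).$$
Since $\kappa_N\sim1/N$, (9) gives $\|Z(0)\|_{L^\infty}\lesssim1$. Thus (2) holds with $R$ independent of $\epsilon$.

By (22), $P_NZ(1)=N^{-1/2}P_N^2\delta_0+o(1)$ in $L^2$. The main term is real and of order $N^{1/2}$ at $x=0$. By Bernstein's inequality, the remainder is $o(N^{1/2})$ there. Therefore
$$\|U(1/\epsilon)\|_{L^\infty}\gtrsim N^{1/2}\sim\epsilon^{-5/12}.$$

### 6.3. A bound on the amplitude is necessary

Take $V=0$, and let $F$ be the zero-mean part of $-A_0\epsilon^{-1}\chi(x/d)$. Choose $A_0$ to be a large absolute constant, and $d\ll\epsilon$. Then the conserved energy $H=E/2$ satisfies $H\le-\|F\|_{L^2}^2$. The function $\Psi=\frac12\|\Omega^{-1}U\|_{L^2}^2$ satisfies $\Psi(0)\le\epsilon\|F\|_{L^2}^2$.

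We apply Levine's concavity argument [20]. The equation gives
$$\Psi_{tt}\ge\tfrac52\|\Omega^{-1}U_t\|_{L^2}^2+3|H|.$$
Put $t_1^2=\Psi(0)/|H|\le\epsilon$ and $\Psi_1=\Psi+|H|(t+t_1)^2$. By Cauchy–Schwarz, $\Psi_1\Psi_1''\ge\frac54(\Psi_1')^2$, so $\Psi_1^{-1/4}$ is concave. Its tangent line at $t=0$ vanishes at $t=4t_1$. The solution therefore blows up no later than $t=4\sqrt\epsilon$.

As $d\to0$, these smooth data tend to zero in $L^p$ for every $p<\infty$, and in $H^s$ for every $s<\frac12$. Hence neither theorem holds on any ball about zero in these spaces.

## 7. Conclusions

The approximation of periodic solutions of (1) by two Ostrovsky waves needs no smoothness of the data. A bound on the amplitude suffices, although the amplitude of the solution may later grow like $\epsilon^{-5/12}$. The accuracy is governed by the weight $\min(1,\epsilon|n|^5)$, and the resulting rates are optimal.

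The exponent $\alpha$ has not been optimized. For data bounded in $L^2$, amplitudes of order $\epsilon^{-\alpha}$ are admissible, while amplitudes of order $\epsilon^{-1}$ can cause blow-up. The exact threshold remains open.
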